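\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\C{\mathbb C}\def\T{\mathbb T}\def\D{\mathbb D}\def\A{\mathbb A}
\def\G{{\widehat G}}\def\Zh{\widehat{\mathbb Z}}
\def\cD{\mathcal D}\def\cc{\mathfrak c}
\def\La{\Lambda}\def\la{\lambda}\def\eps{\varepsilon}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Quasicrystals in arbitrary LCA groups]{Quasicrystals in arbitrary LCA groups, and universal sampling without quasicrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15, 94A20; Secondary 22B05, 43A25, 52C23}
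\keywords{Quasicrystals, cut and project schemes, universal sampling and interpolation, locally compact abelian groups}

\begin{abstract}
We determine, with no structural or countability hypothesis, the locally compact abelian (LCA) groups that have a complete cut and project scheme with internal space $\R^m$. This extends a theorem of Agora, Antezana, Cabrelli and Matei on the groups $\R^d\times\T^\ell\times\D$, with $\D$ countable. We also determine the non-compact second countable LCA groups that have universal sets of stable sampling and interpolation of every density. If the group has $\R$ as a direct factor, such sets always exist, even when there are no quasicrystals. Otherwise they exist exactly when no quotient of two compact open subgroups is isomorphic to $(\Z/p\Z)^2$ with $p$ prime.
\end{abstract}

\maketitle

\section{Introduction}

The aperiodic solids found by Shechtman and his collaborators \cite{Sh} are usually described by the model sets of Meyer \cite{Me}. Meyer's construction makes sense in any locally compact abelian (LCA) group $G$, provided that a suitable lattice is available.

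We use the terminology of \cite{AACM}. Let $m\geq1$, let $H$ be a lattice in $\R^m\times G$, and let $p_1,p_2$ be the projections onto the two factors. The triple $(\R^m,G,H)$ is a \textbf{complete cut and project scheme} (complete CP-scheme) if $p_1|_H$ and $p_2|_H$ are both injective and both have dense range. Each bounded Riemann integrable set $S\subset\R^m$ with non-empty interior then gives a \textbf{quasicrystal}
$$
\La_S=\{p_2(h):\ h\in H,\ p_1(h)\in S\}.
$$
It is \textbf{simple} if $m=1$ and $S$ is an interval.

\subsection*{Quasicrystals and Fourier analysis}

For compact $K\subset\G$, the \textbf{Paley-Wiener space} $PW_K$ is the space of $f\in L^2(G)$ with $\hat f=0$ almost everywhere off $K$. Its elements are taken to be continuous. If $\La\subset G$ is uniformly discrete, the restriction map $PW_K\to\ell^2(\La)$ is bounded. We call $\La$ a \textbf{stable sampling set} for $PW_K$ if this map is bounded below, and a \textbf{stable interpolation set} if it is onto.

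Suppose that $\La$ has uniform density $\cD(\La)$. By Landau's theorem \cite{La}, extended to groups in \cite{GKS}, sampling requires $\cD(\La)\geq\mu_\G(K)$ and interpolation requires $\cD(\La)\leq\mu_\G(K)$. We say that $\La$ is
\begin{itemize}
\item a \textbf{universal sampling set} if it is a stable sampling set for $PW_K$ for every compact $K$ with $\mu_\G(K)<\cD(\La)$;
\item a \textbf{universal interpolation set} if it is a stable interpolation set for $PW_K$ for every compact $K$ with $\mu_\G(\Int K)>\cD(\La)$.
\end{itemize}
A set with both properties will be called \textbf{universal}. Olevskii and Ulanovskii \cite{OU} discovered such sets in $\R$, and Matei and Meyer \cite{MM} showed that simple quasicrystals in $\R^d$ are universal. The latter result was carried over to groups in \cite{AACM}, and in the following form by Richard and Schumacher \cite[Theorem 1.9]{RS}.

\begin{teo}[\cite{RS}]\label{RS}
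Let $G$ be a $\sigma$-compact LCA group, $(\R,G,H)$ a complete CP-scheme, and $I$ a bounded interval of positive length. Then $\La_I$ is universal.
\end{teo}

In a second countable group one can always sample near the critical density if the set is allowed to depend on $K$; see \cite{AAC} and \cite{BV}. To get one set for all $K$ from Theorem \ref{RS}, one needs a complete CP-scheme.

\subsection*{LCA group setting and main results}

Write $\Z(p)$ for the cyclic group of order $p$, and $\Z_p$ for the $p$-adic integers. Agora, Antezana, Cabrelli and Matei \cite[Theorem 1.3]{AACM} considered the groups $G=\R^d\times\T^\ell\times\D$, neither compact nor discrete, with $\D$ countable and discrete. They proved that a complete CP-scheme $(\R^m,G,H)$ exists if and only if $\D$ contains $\Z(p)^{m+d+1}$ for no prime $p$.

This class excludes local fields other than $\R$ and $\C$, the adeles, and all groups with a solenoid or an infinite profinite subgroup. Outside it, torsion subgroups no longer decide the question. We use the following invariant instead. Let $G^\circ$ be the identity component of $G$. The \textbf{$p$-rank} of $G$ is
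$$
r_p(G)=\sup\{r:\ V/U\simeq\Z(p)^r\ \text{for some compact open subgroups $U\subseteq V$ of $G/G^\circ$}\}.
$$
Every LCA group is isomorphic to $\R^d\times M$, where $M$ has a compact open subgroup, and $d=d(G)$ is uniquely determined. Let $\cc$ be the cardinality of $\R$. Our main result is the following.

\begin{teo}\label{main}
Let $G$ be any LCA group and let $m\geq1$. A complete CP-scheme $(\R^m,G,H)$ exists if and only if
\begin{itemize}
\item[(i)] $G$ is neither compact nor discrete;
\item[(ii)] the topology of $G$ has a base of cardinality at most $\cc$;
\item[(iii)] $r_p(G)\leq m+d(G)$ for every prime $p$.
\end{itemize}
\end{teo}

For $G=\R^d\times\T^\ell\times\D$, the number $r_p(G)$ is the supremum of the $r$ such that $\D$ contains $\Z(p)^r$, so the theorem of \cite{AACM} is a special case. The definition of a complete scheme is symmetric in the two factors. Hence Theorem \ref{main} also lists the possible internal groups of complete schemes with physical space $\R^m$.

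By Theorem \ref{main}, simple quasicrystals require $r_p(G)\leq d(G)+1$. It is natural to ask whether this restricts universal sampling itself, or only one way of achieving it. The answer depends on whether $d(G)$ vanishes. Below, $\mu_\G(\G)=\infty$ unless $G$ is discrete.

\begin{teo}\label{universal}
Let $G$ be a non-compact second countable LCA group. The following are equivalent.
\begin{itemize}
\item[(a)] $G$ has a universal set of each density $\alpha\in(0,\mu_\G(\G))$.
\item[(b)] $G$ has a universal sampling set of each such density.
\item[(c)] $G$ has a universal interpolation set of each such density.
\item[(d)] Either $d(G)\geq1$, or $r_p(G)\leq1$ for every prime $p$.
\end{itemize}
\end{teo}

Thus $\Q_p$ and $\R\times\Q_p^{k}$ satisfy (a) for every $k$, while $\Q_p^2$ does not. The group $\R\times\bigoplus_\N\Z(2)$ satisfies (a), although it has no quasicrystals for any $m$. When $d(G)\geq1$ we prove a more precise statement.

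\begin{teo}\label{perturbation}
Let $G=\R^d\times M$ be second countable, with $d\geq1$, and let $U$ be a compact open subgroup of $M$. Normalize $\mu_G([0,1)^d\times U)=1$. Let $B\subset\R^d$ be an open ball centered at $0$, of any radius $\delta\in(0,1/4)$. There is a universal set of density $1$ that consists of one point from each of the sets
\begin{equation}\label{cells}
(k+B)\times(x+U),\qquad k\in\Z^d,\quad x+U\in M/U.
\end{equation}
\end{teo}

The proof follows the plan of Olevskii and Ulanovskii \cite{OU}, who perturb $\Z$ by smaller and smaller periodic displacements. In our setting $G$ may have no lattice, and a small displacement cannot take a point to another connected component. The main new step, Lemma \ref{rado}, shows that displacements within the components are enough, as long as the points are evenly shared among them.

Universal sets in LCA groups are also the subject of \cite{AG}. We have not been able to consult that paper, and we claim no priority for any cases of Theorems \ref{universal} and \ref{perturbation} that it contains. We do not treat schemes in which neither factor is Euclidean. When (d) fails, we exclude intervals of densities but do not find all the possible ones.

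\subsection*{Paper guideline}

Section \ref{prelim} fixes notation and collects standard facts. Theorem \ref{main} is proved in Section \ref{existence}, apart from an algebraic step that is left to Appendix \ref{app}. Section \ref{sampling} contains the proofs of Theorems \ref{perturbation} and \ref{universal}, in that order.

\section{Preliminaries on LCA groups}\label{prelim}

\subsection{Basic definitions and notation}

Groups are written additively, $E^\perp$ is the annihilator of a set $E$, and Haar measures on dual groups are normalized so that Plancherel's formula holds. The following facts can be found in \cite[\S24]{HR}. A compact abelian group is connected if and only if it is divisible, and if and only if its dual is torsion-free. The least cardinality of a base of an infinite compact abelian group is the cardinality of its dual.

Write $G=\R^d\times M$, with $U\subseteq M$ a compact open subgroup. Then condition (ii) of Theorem \ref{main} is equivalent to
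\begin{equation}\label{card}
\#(M/U)\leq\cc\qquad\text{and}\qquad\#\widehat U\leq\cc .
\end{equation}
The group $M^\circ$ is compact and lies in every open subgroup of $M$. So, in the definition of $r_p(G)$, one may use compact open subgroups of $M$.

A \textbf{lattice} is a discrete subgroup $H$ with compact quotient. Its covolume $|H|$ satisfies $|H|\,|H^\perp|=1$. Lattices in $\sigma$-compact groups are countable.

\begin{lem}\label{open}
Let $P'$ be an open subgroup of an LCA group $P$, and let $H$ be a subgroup of $P$. If $H$ is a lattice in $P$, then $H\cap P'$ is a lattice in $P'$. The converse holds if $H+P'=P$.
\end{lem}

\begin{proof}
The groups $H$ and $H\cap P'$ are discrete or not together. If they are, $P'/(H\cap P')$ is isomorphic to the open, hence closed, subgroup $(P'+H)/H$ of $P/H$.
\end{proof}

\subsection{Densities}

Let $G$ be second countable. A uniformly discrete set $\La$ has \textbf{uniform density} $\alpha$ if $\#(\La\cap(x+A_n))/\mu_G(A_n)\to\alpha$, uniformly in $x$, along a van Hove sequence $(A_n)$. This does not depend on the sequence and agrees with the density of \cite{GKS}; see \cite{RS}. We need two standard facts.
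\begin{itemize}
\item Suppose that $G$ is partitioned into translates of a relatively compact Borel set $Q$, each containing at least (resp.\ at most) $k$ points of $\La$. Then $\cD(\La)$ is at least (resp.\ at most) $k/\mu_G(Q)$.
\item A simple quasicrystal has density $\cD(\La_I)=|I|/|H|$.
\end{itemize}
Universality is unaffected by rescaling $\mu_G$, since $\cD$ and $\mu_\G$ change by the same factor.

\subsection{Cut and project schemes}

We label the four conditions on a lattice $H\subset\R^m\times G$ as in \cite{AACM}:
\begin{center}
\begin{tabular}{ll}
(C1) $p_1(H)$ is dense, & (C2) $p_2|_H$ is injective,\\
(C3) $p_1|_H$ is injective, & (C4) $p_2(H)$ is dense.
\end{tabular}
\end{center}
We call $H$ \textbf{semicomplete} if it satisfies (C3) and (C4). A subgroup is dense exactly when its annihilator is trivial. Therefore, passing from $H$ to the dual lattice $H^\perp\subset\R^m\times\G$ interchanges (C1) with (C2), and (C3) with (C4). In particular, $H$ is semicomplete if and only if $H^\perp$ is.

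\section{Existence of quasicrystals}\label{existence}

\subsection{Initial comments}

Let $G=\R^d\times M$, and let $M^c$ be the union of the compact open subgroups of $M$. It is the preimage of the torsion subgroup of $M/U$. The chain $M^\circ\subseteq M^c\subseteq M$ has three layers:
\begin{itemize}
\item the compact connected group $M^\circ$;
\item the group $T=M^c/M^\circ$, which is totally disconnected and is the union of its compact open subgroups;
\item the discrete torsion-free group $M/M^c$.
\end{itemize}
Only the middle layer affects the ranks, as $r_p(G)=r_p(T)$. We first build a lattice for $\R^d\times T$. The other two layers are dual to each other, so a single extension lemma will handle both.

\begin{exa}
The diagonal copy of $\Z[1/p]$ in $\R\times\Q_p$ gives a classical complete scheme; see \cite{Me}, and \cite{BMS} for $p$-adic internal spaces. By Theorem \ref{main}, $\Q_p^k$ has a complete scheme if and only if $m\geq k$. Every finite power of the adele group of $\Q$ has simple quasicrystals, and $\mathbb F_p((t))$ has no quasicrystals at all. The group $\R\times\Z_p^3$ is torsion-free, and yet it has no simple quasicrystal.
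\end{exa}

\subsection{The groups $\R^d\times T$}

Let $\Zh=\prod_p\Z_p$, and let $\A_f=\Zh\otimes\Q$ be the ring of finite adeles. Recall that $\Q\cap\Zh=\Z$ and $\Q+\Zh=\A_f$. Closed subgroups of $\Zh^n$ are $\Zh$-submodules. The group $GL_n(\Zh)$ is compact, and its congruence subgroups $\mathcal G_N=\{g\equiv I\bmod N\}$ form a base of neighborhoods of the identity.

\begin{lem}\label{nowhere}
Let $W$ be a closed subgroup of $\Zh^n$ that is not open, and let $k\in\Z^n\setminus\{0\}$. Then the closed set $\{g\in GL_n(\Zh):gk\in W\}$ has empty interior.
\end{lem}

\begin{proof}
Suppose that it contains $g_0\mathcal G_N$. Then $W'=g_0^{-1}W$ contains $\mathcal G_Nk$, and in particular $k$. Choose $i$ with $k_i\neq0$. For $l\neq i$ the elementary matrix $I+NE_{li}$ belongs to $\mathcal G_N$, so $Nk_ie_l\in W'$. Consequently
$$
Nk_i^2e_i=Nk_ik-\sum_{l\neq i}k_lNk_ie_l\in W'.
$$
Thus $W'\supseteq Nk_i^2\,\Zh^n$, and $W$ is open, a contradiction.
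\end{proof}

\begin{pro}\label{core}
Let $T$ be a totally disconnected LCA group that is the union of its compact open subgroups, and suppose that $r_p(T)\leq m+d$ for all $p$. Then $G'=\R^d\times T$ is second countable, and $\R^m\times G'$ has a semicomplete lattice that satisfies (C1) if $G'$ is not compact, and (C2) if $G'$ is not discrete.
\end{pro}

\begin{proof}
Put $n=m+d$ and fix a compact open subgroup $U$ of $T$. By Proposition \ref{presentation}, $T$ is second countable, and there are a group $\Zh^n\subseteq L\subseteq\A_f^n$ and a surjective homomorphism $\pi:L\to T$, continuous on $\Zh^n$, with $\pi^{-1}(U)=\Zh^n$. For $g\in GL_n(\Zh)$ let
$$
H_g=\{(r,\pi(gr)):\ r\in\Q^n,\ gr\in L\}\subset\R^n\times T.
$$
Its intersection with $\R^n\times U$ is $\{(k,\pi(gk)):k\in\Z^n\}$. This is a lattice in $\R^n\times U$, and its projection to $U$ is dense. Since $g\Q^n+\Zh^n=\A_f^n$, the group $H_g$ maps onto $T/U$. By Lemma \ref{open}, $H_g$ is a lattice. It projects injectively to $\R^n$ and densely to $T$.

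\emph{Case $d\geq1$.} Take $H=H_I$, with $I$ the identity matrix. The countably many non-zero elements $(x,t)\in H$ and $(\xi,\tau)\in H^\perp$ have $x\neq0$ and $\xi\neq0$. For almost every $A\in GL_n(\R)$, none of the vectors $Ax$ and $(A^{\top})^{-1}\xi$ has a zero coordinate. Regard $(A\times\mathrm{id})H$ as a lattice in $\R^m\times(\R^d\times T)$. Both projections are injective on it and on its dual, so it satisfies all four conditions.

\emph{Case $d=0$.} Now $n=m$ and every $H_g$ is semicomplete. Condition (C2) fails exactly when $gk\in\ker\pi$ for some $k\in\Z^n\setminus\{0\}$. If $T$ is not discrete, then $U$ is infinite, so the closed subgroup $\ker\pi$ of $\Zh^n$ is not open.

Since $p_1(H_g)\supseteq\Z^n$, condition (C1) fails exactly when some $k\in\Z^n\setminus\{0\}$ satisfies $k\cdot p_1(H_g)\subseteq\Z$. As $g\,p_1(H_g)+\Zh^n=L$, this means that $(g^\top)^{-1}k$ belongs to the closed subgroup
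$$
L^*=\{w\in\Zh^n:\ w\cdot L\subseteq\Zh\}.
$$
If $L^*$ is open, then $L\subseteq N^{-1}\Zh^n$ for some $N$, and $T$ is compact.

The map $g\mapsto(g^\top)^{-1}$ is a homeomorphism. By Lemma \ref{nowhere}, the matrices that we must avoid therefore lie in countably many nowhere dense sets. Baire's theorem gives a suitable $g$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We begin with necessity. The argument for (iii) adapts the rank count of \cite{AACM}.

\begin{pro}\label{necessary}
If $(\R^m,G,H)$ is a complete CP-scheme, then (i), (ii) and (iii) hold.
\end{pro}

\begin{proof}
If $G$ were compact, $p_1(H)$ would be discrete, contrary to (C1). If $G$ were discrete, $H\cap(\R^m\times\{0\})$ would be a lattice in $\R^m$ by Lemma \ref{open}, contrary to (C2). This proves (i).

By (C3) we have $\#H\leq\cc$, and by (C4) the group $H$ maps onto $M/U$. In the same way $\#H^\perp\leq\cc$, and $H^\perp$ maps onto the discrete quotient $\widehat U$ of $\G$. This proves \eqref{card}.

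Finally, let $U\subseteq V$ be compact open subgroups of $M$, and put $H_V=H\cap(\R^{m+d}\times V)$. The projection of $H_V$ to $\R^{m+d}$ is injective by (C3), and its image is discrete because $V$ is compact. Hence $H_V$ is generated by $m+d$ elements. By (C4) it maps onto $V/U$, which proves (iii).
\end{proof}

For the converse we need to enlarge a given scheme.

\begin{lem}\label{extension}
Let $G'$ be an open subgroup of $G$ such that $G/G'$ is torsion-free and has cardinality at most $\cc$. Let $H'$ be a countable semicomplete lattice in $\R^m\times G'$. Then $\R^m\times G$ has a semicomplete lattice $H$ such that
\begin{itemize}
\item $H$ satisfies (C1) if $H'$ does, or if $G'\neq G$;
\item $H$ satisfies (C2) if $H'$ does.
\end{itemize}
\end{lem}

\begin{proof}
By (C4), the image of $\R^m$ is dense in the compact group $(\R^m\times G')/H'$. This group is therefore connected, and so divisible. Hence it has an algebraic complement $\widetilde H/H'$ in $(\R^m\times G)/H'$. We have
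$$
\widetilde H\cap(\R^m\times G')=H'\qquad\text{and}\qquad\widetilde H/H'\simeq G/G'.
$$
By (C3), $H'$ is torsion-free. So $\widetilde H$ is torsion-free, and $\#\widetilde H\leq\cc$.

The rational span $E$ of $p_1(H')$ is countable, so $\R^m/E$ has dimension $\cc$ over $\Q$. By linear algebra in $\widetilde H\otimes\Q$, the map $p_1|_{H'}$ extends to an injective homomorphism $\theta:\widetilde H\to\R^m$.

If $G'\neq G$, we choose $\theta$ with more care. Fix $h_0\in\widetilde H\setminus H'$. No non-zero multiple of $h_0$ lies in $H'$, so we may take for $\theta(h_0)$ any vector $y\notin E$. The group $p_1(H')$ spans $\R^m$ over $\R$, because $H'$ is cocompact, and thus it contains a lattice of $\R^m$. By Kronecker's theorem, $p_1(H')+\Z y$ is dense for almost every $y$, and we take such a $y$.

Now let $H=\{(\theta(h),p_2(h)):h\in\widetilde H\}$. Then $H\cap(\R^m\times G')=H'$ and $H$ maps onto $G/G'$. So $H$ is a lattice by Lemma \ref{open}, and it satisfies (C4). It satisfies (C3) because $\theta$ is injective. The assertion about (C1) follows from $H\supseteq H'$ and the choice of $y$. The one about (C2) follows from $H\cap\ker p_2\subseteq H'$.
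\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{necessary}, only sufficiency remains. Assume (i)--(iii), and put
$$
G_1=\R^d\times M^c,\qquad G_2=G_1/M^\circ=\R^d\times T.
$$
Let $H_2\subset\R^m\times G_2$ be the lattice of Proposition \ref{core}. Its dual is semicomplete, and it is countable because $\widehat{G_2}$ is second countable. Now $\widehat{G_2}$ is an open subgroup of $\widehat{G_1}$, with quotient $\widehat{M^\circ}$. This quotient is torsion-free, and its cardinality is at most $\#\widehat U\leq\cc$.

Apply Lemma \ref{extension} to $H_2^\perp$ and take the annihilator of the result. We obtain a semicomplete lattice $H_1\subset\R^m\times G_1$. It satisfies (C1) if $H_2$ does. It satisfies (C2) if $H_2$ does, or if $M^\circ\neq\{0\}$.

The group $G_1$ is $\sigma$-compact, so $H_1$ is countable. Also $G/G_1=M/M^c$ is torsion-free, of cardinality at most $\cc$. A second application of Lemma \ref{extension} gives a semicomplete lattice $H\subset\R^m\times G$.

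Condition (C1) holds for $H$ unless $G_2$ is compact and $G=G_1$, in which case $G$ is compact. Condition (C2) holds unless $G_2$ is discrete and $M^\circ=\{0\}$, in which case $G$ is discrete. Both cases are excluded by (i).
\end{proof}

\section{Universal stable sampling and interpolation}\label{sampling}

All groups in this section are second countable. For a group with a Euclidean factor, it will be enough to treat countably many spectra. Each of them is handled by a small periodic displacement, which later displacements do not spoil. Groups with no Euclidean factor are treated at the end, by means of Theorem \ref{main}.

\subsection{Periodic sets}

The first lemma is the usual fiberization, also used in \cite{OU} and \cite{AAC}.

\begin{lem}\label{fibers}
Let $\Delta$ be a lattice in an LCA group $P$, and let $y_1,\dots,y_N\in P$ be distinct modulo $\Delta$. Let $L\subset\widehat P$ be compact, and let $\Omega$ be a relatively compact Borel fundamental domain of $\Delta^\perp$. For $s\in\Omega$ put
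$$
S_s=\{\gamma\in\Delta^\perp:\ s+\gamma\in L\},\qquad A_s=\big(\gamma(y_i)\big)_{1\leq i\leq N,\ \gamma\in S_s}.
$$
If every $A_s:\C^{S_s}\to\C^N$ is injective (resp.\ surjective), then $\{y_1,\dots,y_N\}+\Delta$ is a stable sampling (resp.\ interpolation) set for $PW_L$.
\end{lem}

\begin{proof}
For $f\in PW_L$ let $F_s=(\hat f(s+\gamma))_{\gamma\in S_s}$. The map $f\mapsto(F_s)_{s\in\Omega}$ is unitary onto the space of square integrable fields with $F_s\in\C^{S_s}$. For $h\in\Delta$,
$$
f(y_i+h)=\int_\Omega s(y_i)\,(A_sF_s)_i\,s(h)\,ds .
$$
The functions $s\mapsto s(h)$ form an orthogonal basis of $L^2(\Omega)$, and they have equal norms. Up to a constant and unitary maps, the restriction operator is thus multiplication by $A_s$. Only finitely many matrices occur, since every $S_s$ lies in the finite set $\Delta^\perp\cap(L-\Omega)$. The lemma follows.
\end{proof}

To make these matrices non-degenerate we use Rado's theorem \cite{Ra}: if $E_1,\dots,E_N$ are subsets of a vector space, and $\bigcup_{i\in J}E_i$ spans a space of dimension at least $\#J$ for every $J\subseteq\{1,\dots,N\}$, then there are linearly independent vectors $v_i\in E_i$. (The case of infinite sets reduces to the finite one by passing to finite spanning subsets.)

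\begin{lem}\label{rado}
Let $Y$ be a compact abelian group, and let $C$ be a closed subgroup such that $Y'=Y^\circ+C$ is open. Let $y_1,\dots,y_N\in Y$, with the same number of them in each coset of $Y'$. If $S\subset C^\perp$ has $N$ elements, then
$$
\det\big(\gamma(y_i+z_i)\big)_{1\leq i\leq N,\ \gamma\in S}\neq0
$$
for all $(z_1,\dots,z_N)$ in a dense open subset of $(Y^\circ)^N$.
\end{lem}

\begin{proof}
Let $e(y)$ be the column vector $(\gamma(y))_{\gamma\in S}$, and let $\nu$ be the Haar probability measure of $Y$. Since $S\subset C^\perp$, the set $E_i=e(y_i+Y^\circ)$ equals $e(y_i+Y')$.

Given $J\subseteq\{1,\dots,N\}$, let $Z=\bigcup_{i\in J}(y_i+Y')$. The points are evenly shared among the cosets, so $\nu(Z)\geq\#J/N$. By the orthogonality of characters, the matrix
$$
Q=\int_Ze(y)e(y)^*\,d\nu(y)
$$
satisfies $0\leq Q\leq I$. Hence
$$
\operatorname{rank}Q\geq\operatorname{tr}Q=N\nu(Z)\geq\#J.
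$$
The range of $Q$ lies in the span of $\bigcup_{i\in J}E_i$. By Rado's theorem, the determinant is non-zero for at least one $(z_1,\dots,z_N)$.

The determinant is a trigonometric polynomial on the compact connected group $(Y^\circ)^N$. The characters occurring in it generate a free abelian group of finite rank. It is therefore the composition of an open homomorphism onto a torus with a non-zero trigonometric polynomial on that torus, and so it cannot vanish on a non-empty open set.
\end{proof}

\subsection{Proof of Theorem \ref{perturbation}}

Let $G$, $U$ and $B$ be as in the theorem. We regard $M$ as a subgroup of $G$. Call a set \textbf{adapted} if it consists of one point from each of the sets \eqref{cells}. Adapted sets are uniformly discrete and have density $1$. All of them are indexed in the same way, $\La=\{\la_\iota\}$ with $\iota\in\Z^d\times M/U$.

Fix a compatible invariant metric on $G$ that dominates the Euclidean distance between the $\R^d$ coordinates. It is complete, since $G$ is locally compact. Let $W_\eta$ be its closed ball of radius $\eta$ about $0$.

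\begin{lem}\label{stability}
Let $K\subset\G$ be compact, and let $\La$ be an adapted set of stable sampling (resp.\ interpolation) for $PW_K$. There is $\eta>0$ such that the same is true of every adapted set $\La'$ with $\la'_\iota-\la_\iota\in K^\perp+W_\eta$ for all $\iota$.
\end{lem}

\begin{proof}
Choose $\phi\in C_c(G)$ with $|\hat\phi|\geq1$ on $K$. Each $f\in PW_K$ can be written as $u*\phi$ with $\|u\|_2\leq\|f\|_2$, and $f$ is invariant under $K^\perp$. Let $Q$ be a compact neighborhood of the support of $\phi$. If $c\in K^\perp$, $w\in W_\eta$ and $\eta$ is small, then
$$
|f(\la_\iota+c+w)-f(\la_\iota)|\leq\|\phi(\cdot+w)-\phi\|_2\,\|u\|_{L^2(\la_\iota-Q)}.
$$
The sets $\la_\iota-Q$ have bounded overlap. So the norm of the difference between the restriction operators of $\La$ and $\La'$ tends to $0$ with $\eta$, uniformly in $\La'$. Being bounded below and being onto are both open conditions in the operator norm.
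\end{proof}

Since $G$ may have no lattice, we use periodicity inside open subgroups. Choose $x_1,x_2,\dots\in M$ meeting every coset of $U$, with repetitions allowed, and set
$$
M_j=U+\Z x_1+\dots+\Z x_j,\qquad G_j=\R^d\times M_j\qquad(j\geq0).
$$
Let $R_j=\Z x_j$ if $x_j$ has infinite order modulo $M_{j-1}$, and $R_j=\{0,x_j,\dots,(q-1)x_j\}$ if that order is $q<\infty$. Let $X_j$ be the set of finite sums $\sum_{i>j}t_i$ with $t_i\in R_i$. Then $X_j$ is a set of representatives of $G/G_j$ that contains $0$, and $X_j=R_{j+1}+X_{j+1}$.

Let $C$ be a closed subgroup of $U$ such that $U/C$ is a Lie group. Then $O_C=C+U^\circ$ is open in $U$, being the preimage of the identity component of $U/C$.

\begin{fed}
An adapted set $\La$ has \textbf{type} $(j,C)$ if $\La=\La_0+X_j$, where $\La_0\subset G_j$ has the following properties.
\begin{itemize}
\item It is invariant under a lattice $\Delta=a\Z^d\times\Delta_0$ of $G_j$, where $a\in\N$ and $\Delta_0\subset M_j$ is free of finite rank.
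\item For each $x\in M_j$, the set $\La_0\cap(\R^d\times(x+O_C))$ consists of $a^d/[U:O_C]$ orbits of $a\Z^d$.
\end{itemize}
\end{fed}

We record three consequences of the definition.

First, $\Delta$ can be replaced by $b\Delta$ for any $b\in\N$.

Second, a set of type $(j,C)$ also has type $(j+1,C)$. To see this, replace $\La_0$ by $\La_0+R_{j+1}$ and, if $R_{j+1}$ is infinite, replace $\Delta_0$ by $\Delta_0\oplus\Z x_{j+1}$.

Third, $\Delta_0\cap U=\{0\}$, so $U$ is an open subgroup of $M_j/\Delta_0$. The compact group $Y=G_j/\Delta$ therefore has identity component $Y^\circ=(\R/a\Z)^d\times U^\circ$. The second property in the definition says that each coset of $Y^\circ+C$ contains $a^d/[U:O_C]$ points of $\La_0/\Delta$.

Let $y_1,\dots,y_N$ represent $\La_0/\Delta$. As $\La_0$ has density $1$, we have $N=|\Delta|$. To \emph{move} $y_i$ by $z_i$ will mean to add $z_i$ to every point of $y_i+\Delta+X_j$.

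\begin{pro}\label{step}
Let $\La$ have type $(j,C)$, let $\eps>0$, and let $K\subset\G$ be a compact set such that
$$
\textup{(S)}\ \ \mu_\G(K)<1\qquad\text{or}\qquad\textup{(I)}\ \ \mu_\G(\Int K)>1.
$$
Put $C'=C\cap K^\perp$. For some $j'\geq j$ there is a set $\La'$ of type $(j',C')$, with $\la'_\iota-\la_\iota\in C+W_\eps$ for all $\iota$, that is a stable sampling set for $PW_K$ in case \textup{(S)} and a stable interpolation set for $PW_K$ in case \textup{(I)}.
\end{pro}

\begin{proof}
\emph{Step 1: passing from $C$ to $C'$.} The elements of $K$ have only finitely many restrictions to $U$, because $\widehat U$ is discrete. Hence $U/C'$ is a Lie group. Let $b=[O_C:O_{C'}]$ and replace $\Delta$ by $b\Delta$. Since $d\geq1$, the number of points of $\La_0/\Delta$ in each coset of $Y^\circ+C$ is now a multiple of $b$.

We have $O_C=O_{C'}+C$. So, by moving these points by elements of $C$, we can share them equally among the $b$ cosets of $Y^\circ+C'$ inside the given coset. The resulting set is adapted and has type $(j,C')$. We keep the notation $\La$ for it.

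\emph{Step 2: choice of the level.} Let $V$ be a compact symmetric neighborhood of $0$ in $\G$, contained in the open subgroup $U^\perp$. By the regularity of Haar measure, we can arrange the following.
\begin{itemize}
\item In case (S), $\mu_\G(K+V+V)<1$. We put $K'=K$.
\item In case (I), there is a compact set $K^-$ with $\mu_\G(K^-)>1$ and $K^-+V+V\subseteq K$. We put $K'=K^-+V$.
\end{itemize}
The compact groups $G_j^\perp$ decrease to $\{0\}$. After increasing $j$, we may assume that $G_j^\perp\subseteq V$. Let $\rho:\G\to\widehat{G_j}$ be the restriction map. It carries $\mu_\G$ to the Haar measure $\mu$ of $\widehat{G_j}$ that is dual to $\mu_G|_{G_j}$.

Put $L=\rho(K')$. The set $\rho^{-1}(L)=K'+G_j^\perp$ contains $K$ in case (S), and is contained in $K$ in case (I). So it suffices to obtain sampling, or interpolation, for $PW_{\rho^{-1}(L)}$.

If $f$ is supported in $t+G_j$ and $f_t=f(t+\cdot)|_{G_j}$, then $\hat f(\xi)=\overline{\xi(t)}\,\widehat{f_t}(\rho\xi)$. It follows that $PW_{\rho^{-1}(L)}$ is the orthogonal sum, over $t\in X_j$, of the translates by $t$ of the space $PW_L\subset L^2(G_j)$. It is therefore enough to turn $\La_0$ into a set of stable sampling, or interpolation, for $PW_L$.

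\emph{Step 3: choice of the period.} The group $\widehat\Delta$ is a torus, and the image of $\rho(V)$ in it is a neighborhood of $0$. For large $b$, multiplication by $b$ maps this neighborhood onto the torus. In other words, $\rho(V)$ maps onto $\widehat{b\Delta}$. After replacing $\Delta$ by $b\Delta$, the lattice $\Delta^\perp\subset\widehat{G_j}$ has a Borel fundamental domain $\Omega\subseteq\rho(V)$. Its measure is $1/N$.

Let $S_s$ be as in Lemma \ref{fibers}. The sets $s+\gamma+\Omega$, for $\gamma\in\Delta^\perp$, partition $\widehat{G_j}$. In case (S), those with $\gamma\in S_s$ lie in $\rho(K+V)$, so
$$
\#S_s/N\leq\mu(\rho(K+V))\leq\mu_\G(K+V+V)<1.
$$
In case (I), each one that meets $\rho(K^-)$ has $s+\gamma\in\rho(K^-+V)=L$, so
$$
\#S_s/N\geq\mu(\rho(K^-))\geq\mu_\G(K^-)>1.
$$

\emph{Step 4: a generic move.} All the sets $S_s$ lie in the finite set $\Sigma=\Delta^\perp\cap(L-\Omega)\subset\widehat Y$. Its elements annihilate $C'$, since $K'\subseteq K$ and $V\subseteq U^\perp$. By adding characters of $(\R/a\Z)^d$ to $\Sigma$, we may assume that $\#\Sigma\geq N$.

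Apply Lemma \ref{rado} to $C'$ and to each subset of $\Sigma$ with $N$ elements. We find arbitrarily small $z_1,\dots,z_N\in\R^d\times U^\circ$ such that all $N\times N$ minors of $(\gamma(y_i+z_i))_{i\leq N,\,\gamma\in\Sigma}$ are non-zero. Move each $y_i$ by $z_i$. If the $z_i$ are small enough, they lie in $W_\eps$ and the new set $\La'$ is adapted. It has type $(j,C')$, since no point of $\La_0/\Delta$ has left its component of $Y$.

Any $N$ or fewer columns of the matrix are independent, and any $N$ or more span $\C^N$. By Step 3, the matrices $A_s$ of the new set are all injective in case (S) and all surjective in case (I). Lemma \ref{fibers} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perturbation}]
Take a countable base of $\G$ consisting of relatively compact open sets. List as $K_1,K_2,\dots$ those closures of finite unions of basic sets that satisfy (S) or (I). By regularity, each compact set satisfying (S) is contained in a listed set satisfying (S), and each compact set satisfying (I) contains a listed set satisfying (I). So it suffices to treat the $K_n$. They cover $\G$, since points have measure zero.

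The set $\La^0=(\Z^d\times\{0\})+X_0$ has type $(0,C_0)$, where $C_0=U$. Suppose that $\La^{n-1}$ and $\eta_1,\dots,\eta_{n-1}$ have been defined. Apply Proposition \ref{step} to $\La^{n-1}$ and $K_n$, with
$$
\eps_n=2^{-n}\min(\delta/2,\eta_1,\dots,\eta_{n-1}).
$$
This gives a set $\La^n$ of type $(j_n,C_n)$, where $C_n=C_{n-1}\cap K_n^\perp$. Let $\eta_n$ be the number given by Lemma \ref{stability} for $\La^n$ and $K_n$. For $l>n\geq1$ and all $\iota$,
\begin{equation}\label{cauchy}
\la_\iota^l-\la_\iota^n\in C_n+W_{\sigma_n},\qquad\text{where }\ \sigma_n=\sum_{i>n}\eps_i\leq2^{-n}\min(\delta/2,\eta_n).
\end{equation}
The compact groups $C_n$ decrease to $\{0\}$, because the $K_n$ cover $\G$. Hence the limits $\la_\iota=\lim_l\la_\iota^l$ exist. Each point stays in its coset of $\R^d\times U$, and its $\R^d$ coordinate moves by at most $\delta/2$ in total. So $\La=\{\la_\iota\}$ is adapted.

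The set $C_n+W_{\sigma_n}$ is closed, so \eqref{cauchy} gives $\la_\iota-\la_\iota^n\in K_n^\perp+W_{\eta_n}$. By Lemma \ref{stability}, $\La$ has the required property for every $K_n$.
\end{proof}

\subsection{Groups without a Euclidean factor}

When $d(G)=0$, the space $PW_{L^\perp}$ consists of the $L$-invariant functions in $L^2(G)$, for each compact open subgroup $L$. This forces a universal set to be well spread over the cosets of $L$. Conditions of this kind are known for finite cyclic groups; see \cite{OSW}.

\begin{pro}\label{obstruction}
Let $U\subset V$ be compact open subgroups of $G$ with $V/U\simeq\Z(p)^2$, and normalize $\mu_G(U)=1$. Then $G$ has no universal sampling set with density in $(p^{-1},p^{-1}+p^{-2})$, and no universal interpolation set with density in $(p^{-2},p^{-1})$.
\end{pro}

\begin{proof}
Regard each coset of $V$, taken modulo $U$, as an affine plane over $\mathbb F_p$. Its lines are the cosets of the $p+1$ subgroups $L$ strictly between $U$ and $V$. Each $L^\perp$ is compact and open, with measure $1/p$.

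Let $\La$ be a universal sampling set with $\cD(\La)>1/p$. The indicator function of a coset of $L$ belongs to $PW_{L^\perp}$, so $\La$ meets every line. If $\La$ misses some point of a plane, it has distinct elements on the $p+1$ lines through that point. Otherwise it has at least $p^2$ elements in that plane. In either case the coset of $V$ contains at least $p+1$ elements of $\La$. Hence $\cD(\La)\geq(p+1)/p^2$.

Let $\La$ be a universal interpolation set with $\cD(\La)<1/p$. Functions in $PW_{L^\perp}$ are constant on the cosets of $L$, so each such coset contains at most one element of $\La$. Any two elements of a coset of $V$ lie in a common coset of some $L$. Hence $\cD(\La)\leq1/p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Clearly (a) implies (b) and (c). If (d) fails, then $d(G)=0$ and $G$ has subgroups as in Proposition \ref{obstruction}. With the normalization used there, $\mu_\G(\G)\geq\mu_\G(U^\perp)=1$. Both excluded intervals lie in $(0,1)$, so (b) and (c) fail.

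It remains to deduce (a) from (d). Fix $\alpha$. If $d(G)\geq1$, dilate $\R^d$ so that $\mu_G([0,1)^d\times U)=1/\alpha$, and apply Theorem \ref{perturbation} with the measure $\alpha\mu_G$.

Suppose now that $d(G)=0$ and $r_p(G)\leq1$ for all $p$. If $G$ is not discrete, Theorem \ref{main} provides a complete CP-scheme $(\R,G,H)$. For an interval $I$ of length $\alpha|H|$, the set $\La_I$ has density $\alpha$, and it is universal by Theorem \ref{RS}.

Finally, let $G$ be discrete, with counting measure, so that $\alpha<1$. Give $\T$ mass one. The previous case applies to $G\times\T$ and yields a universal set $\widetilde\La$ of density $\alpha$. For compact $K\subseteq\G$, the space $PW_{K\times\{0\}}$ consists of the functions $(x,t)\mapsto f(x)$ with $f\in PW_K$. The set $\widetilde\La$ is interpolating for $K=\G$, so it projects injectively to $G$. Its projection thus has density $\alpha$, and it inherits sampling or interpolation for each $K$ from $\widetilde\La$.
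\end{proof}

\begin{rem}
It can happen that every non-trivial density is excluded. Let $G=\bigoplus_\N\Z(2)$, with counting measure. A set of positive density in $G$ contains cosets of arbitrarily large finite subgroups, by the usual cube argument. Indeed, let $F$ be a finite subgroup, and let $E\subseteq F$ be invariant under a subgroup $W$, with $\#E\geq\eps\#F\geq2\#W$. Since $\sum_{x\in F}\#(E\cap(E+x))=(\#E)^2$, some $x\notin W$ satisfies $\#(E\cap(E+x))\geq\eps^2\#F/2$. This intersection is invariant under $W+\{0,x\}$, and for large $F$ the step can be repeated any prescribed number of times.

Now let $0<\cD(\La)<1$. The complement of $\La$ contains a coset of a large subgroup $W$, so sampling fails for $W^\perp$, whose measure is $1/\#W$. The set $\La$ also contains a coset of a large subgroup $W$. Functions with spectrum in $\G\setminus W^\perp$ sum to zero on that coset, so interpolation fails for a spectrum of measure $1-1/\#W$. Thus $\La$ is universal in neither sense.
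\end{rem}

\appendix
\section{Groups of bounded rank}\label{app}

Here we prove the description of $T$ that was used in Proposition \ref{core}.

\begin{pro}\label{presentation}
Let $T$ be a totally disconnected LCA group that is the union of its compact open subgroups, and let $U$ be one of them. Suppose that $r_p(T)\leq n$ for all $p$, where $n\geq1$. Then $T$ is second countable. Moreover, there are a group $\Zh^n\subseteq L\subseteq\A_f^n$ and a surjective homomorphism $\pi:L\to T$, continuous on $\Zh^n$, such that $\pi^{-1}(U)=\Zh^n$.
\end{pro}

\begin{proof}
The group $U$ is profinite. For each open subgroup $U'\subseteq U$, the rank hypothesis implies that $U/U'$ is generated by $n$ elements. The sets of $n$-tuples in $U$ that generate $U/U'$ are closed and have the finite intersection property. So some $n$-tuple generates a dense subgroup of $U$, and it defines a continuous surjection $\pi:L_0=\Zh^n\to U$.

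The group $T/U$ is a torsion group with at most $p^n$ elements killed by each prime $p$, so it is countable. Hence $T$ is second countable, and it is the union of a finite or infinite chain $U=U_0\subset U_1\subset\cdots$ in which every index $[U_{j+1}:U_j]$ is prime.

Suppose that $\pi$ has been extended to a surjection $L_j\to U_j$, where $L_0\subseteq L_j\subset\A_f^n$ and $\pi^{-1}(U)=L_0$. Let $p=[U_{j+1}:U_j]$. Since $L_j$ is torsion-free and $L_0$ has finite index in it, $[L_j:pL_j]=[L_0:pL_0]=p^n$. Choose $x\in U_{j+1}\setminus U_j$. We claim that $\pi(v)=px$ for some $v\in L_j\setminus pL_j$.

If not, the whole fiber $\pi^{-1}(px)$ lies in $pL_j$. Then $px\in pU_j$ and $\ker\pi\subseteq pL_j$, so that $U_j/pU_j\simeq\Z(p)^n$. The compact group $pU_j$ has finite index in $U_j$, and is therefore open. The quotient $U_{j+1}/pU_j$ is killed by $p$ and has order $p^{n+1}$. This contradicts $r_p(T)\leq n$ and proves the claim.

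The group $L_{j+1}=L_j+\Z(v/p)$ contains $L_j$ with index $p$. Setting $\pi(v/p)=x$ extends $\pi$ to a surjection $L_{j+1}\to U_{j+1}$ with $\pi^{-1}(U_j)=L_j$. The union $L=\bigcup_jL_j$ has the required properties.
\end{proof}

\end{document}
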